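# Straight Line Bounds on the Reliability of Classical and Classical-Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Dalai's sphere packing bound for classical-quantum channels below the critical rate. For every channel, any point of the sphere packing curve may be joined by a segment to a shifted sphere packing curve of any Lovász representation of the channel. When there is no zero-error capacity, this gives the tangent from the point $(0,D_2)$, where $D_2$ is the largest Chernoff distance between two signal states. Dalai asked whether the straight line bound of Shannon, Gallager and Berlekamp, which starts from the zero-rate reliability, extends to classical-quantum channels. We prove that it does not, even for pure states, and that $D_2$ cannot be replaced by the exponent for three codewords. A related construction gives a classical channel whose reliability function is not convex.

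## I. Introduction

### A. Classical Context

The reliability function $E(R)$ is the best exponent of the probability of error at rate $R$. For a discrete memoryless channel, Shannon, Gallager and Berlekamp [2] proved the sphere packing bound $E_{\rm sp}(R)$, which is tight above a critical rate. They then improved it at lower rates: any segment joining a point of the graph of $E$ to a point of the graph of $E_{\rm sp}$ is again an upper bound. For channels without zero-error capacity, this gives the tangent to $E_{\rm sp}$ from $(0,E(0^+))$. Since $E_{\rm sp}$ vanishes at the capacity $C$, a weak consequence is
$$E(R)\le E(0^+)\,(1-R/C),\qquad 0<R<C. \tag{1}$$

This *straight line bound* is a partial convexity property of $E$. Full convexity would follow from the conjecture in [2] that the multi-letter expurgated bound is tight at low rates. That conjecture is false [3], [4], but to our knowledge no channel with a non-convex $E$ was known.

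### B. Classical-Quantum Context

Achievable exponents for classical-quantum channels go back to Burnashev and Holevo [5], [6]. Dalai [1] proved the sphere packing bound, determined $E(0^+)$, and related the bound to the Lovász function $\vartheta$. The bound was later extended to constant compositions [7] and given a polynomial prefactor [8]. It is now known to be tight above the critical rate [9]–[11].

Below that rate, the other known converses use the closest pair of codewords [1], [7], so they rest on minimum distance bounds (see [12] for recent ones). Dalai asked whether the straight line bound extends to these channels. He also asked for a bound that leaves the sphere packing curve smoothly and remains finite down to $\vartheta$. The obstacle is that the proof in [2] conditions on the first part of the output, which is not possible for an entangled measurement. Another difference from the classical theory, concerning list decoding, was recently found in [13].

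We prove a straight line bound for all classical-quantum channels. It is convex, never exceeds the sphere packing bound, and is finite for all $R>\vartheta$. For channels without zero-error capacity we obtain more, namely
$$E(\lambda R)\le \lambda E(R)+(1-\lambda)D_2,\qquad 0<\lambda<1, \tag{2}$$
where $D_k$ is the best exponent of codes with $k$ codewords.

Classically, the tangent to $E_{\rm sp}$ may be drawn from $(0,D_k)$ for every $k$, and $D_k$ decreases to $E(0^+)$. We show that only $k=2$ survives for classical-quantum channels. Even (1) fails, which answers Dalai's question on the straight line bound in the negative.

### C. Paper overview

Section II fixes the notation and states the results we quote. Section III expresses the probability of error through Gram matrices and proves the inequality that replaces conditioning. Section IV contains the new bound (Theorem 2). Section V gives the counterexample to the classical line (Theorem 3), and Section VI gives the classical channel with non-convex reliability (Theorem 4).

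## II. Basic Notions and Notations

Logarithms are natural, $\|\cdot\|$ is the Hilbert–Schmidt norm, and $[\,\cdot\,]$ around a statement is its indicator.

### A. Channels and Codes

A channel assigns to each letter $x$ of a finite alphabet $\mathcal X$ a density operator $S_x$ on a finite dimensional space $\mathcal H$. A word $\mathbf x$ gives the state $S_{\mathbf x}=S_{x_1}\otimes\cdots\otimes S_{x_n}$. For $M$ equiprobable states, $\mathsf P_{\rm e}$ is the smallest average probability of error over all measurements. We set
$$E(R)=\limsup_{n\to\infty}-\tfrac1n\log\min\mathsf P_{\rm e},$$
where the minimum is over codes of length $n$ with $M=\lceil e^{nR}\rceil$ codewords. This minimum is non-decreasing in $M$. The results quoted below are the same for average and maximal error, by the usual expurgation.

The Chernoff distance is $d_{\rm C}(x,x')=-\inf_{0<s<1}\log\operatorname{Tr}S_x^{1-s}S_{x'}^s$, and $D_2=\max_{x,x'}d_{\rm C}(x,x')$. For pure states, $d_{\rm C}(x,x')=-\log|\langle\psi_x|\psi_{x'}\rangle|^2$.

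### B. Known Bounds

Let $E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}$, where
$$E_0(\rho)=\max_p\Big\{-\log\operatorname{Tr}\Big(\sum_xp(x)S_x^{1/(1+\rho)}\Big)^{1+\rho}\Big\}.$$
The sphere packing bound [1, Th. 5] states that $E(R)\le E_{\rm sp}(R-\varepsilon)$ for $0<\varepsilon<R$. By [1, Th. 6],
$$E_0(\rho)=\min_F\max_x\Big\{-(1+\rho)\log\operatorname{Tr}S_x^{1/(1+\rho)}F^{\rho/(1+\rho)}\Big\}, \tag{3}$$
where $F$ runs over density operators. Choosing a product $F$ shows that $E_0$ is subadditive under products of channels. The cutoff rate is $R_1=E_0(1)$.

If no two states are orthogonal, then [1, Th. 13] gives
$$E(0^+)=\max_p\Big\{-\sum_{x,x'}p(x)p(x')\log\operatorname{Tr}\sqrt{S_x}\sqrt{S_{x'}}\Big\}. \tag{4}$$
Finally, any states $\sigma_1,\dots,\sigma_M$ satisfy [6]
$$M\,\mathsf P_{\rm e}\le\sum_{m\ne m'}\operatorname{Tr}\sqrt{\sigma_m}\sqrt{\sigma_{m'}}. \tag{5}$$

### C. Representations

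A *representation* of the channel is a family of unit vectors $\tilde\psi_x$ such that $\langle\tilde\psi_x|\tilde\psi_{x'}\rangle=0$ whenever $S_xS_{x'}=0$. As in [1], we regard it as an auxiliary pure-state channel, with functions $\tilde E_0$ and $\tilde E_{\rm sp}$. The logarithmic Lovász function [14] is the least $\vartheta$ for which some representation and some unit vector $f$ satisfy $|\langle\tilde\psi_x|f\rangle|^2\ge e^{-\vartheta}$ for all $x$.

To each representation we attach the finite number
$$\Delta=\max\Big\{R_1,\ \max_{x,x':\,\langle\tilde\psi_x|\tilde\psi_{x'}\rangle\ne0}\big(d_{\rm C}(x,x')+\log|\langle\tilde\psi_x|\tilde\psi_{x'}\rangle|^2\big)\Big\}. \tag{6}$$

## III. Multiple Hypothesis Testing and Gram Matrices

Given projectors $P_1,\dots,P_M$, let $V_m$ be an isometry with range projector $P_m$, and put $V=(V_1\ \cdots\ V_M)$. The *Gram matrix* $G=V^*V$ has blocks $V_m^*V_{m'}$, and its diagonal blocks are identities. Define
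$$\Phi(\{P_m\})=\|\sqrt G-\mathbb 1\|^2.$$

The first lemma shows that $\Phi$, applied to spectral projectors, controls the probability of error from both sides. Orthogonalizing eigenvectors in order of decreasing eigenvalue is an idea from [15], [16]; see also [17]. We use Mirsky's inequality [18]: the Euclidean distance between the ordered singular values of $A$ and of $B$ is at most $\|A-B\|$.

**Lemma 1.** *Let $\theta_1>\dots>\theta_K$ be the positive eigenvalues occurring in the states $\sigma_1,\dots,\sigma_M$. Let $Q_{m,k}$ be the spectral projector of $\sigma_m$ for $[\theta_k,\infty)$.*

*(a) If $\sigma_m\ge\theta P_m$ for all $m$, where $\theta>0$ and the $P_m$ are projectors, then $M\mathsf P_{\rm e}\ge\frac14\theta\,\Phi(\{P_m\})$.*

*(b) $M\mathsf P_{\rm e}\le4\sum_k\theta_k\,\Phi(\{Q_{m,k}\}_m)$.*

*Proof.* (a) Let $\{\Pi_m\}$ be an optimal measurement, with $\sum_m\Pi_m=\mathbb 1$. Put $\mathcal E=\sum_m\operatorname{Tr}P_m(\mathbb 1-\Pi_m)$, so that $\theta\mathcal E\le M\mathsf P_{\rm e}$.

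The matrix $A$ with blocks $A_{m'm}=\sqrt{\Pi_{m'}}V_m$ satisfies $A^*A=G$. Its block diagonal part $B$ satisfies $\|A-B\|^2=\mathcal E$. The eigenvalues $b_i$ of $\sqrt{B^*B}$ lie in $[0,1]$, so
$$\sum_i(1-b_i)^2\le\sum_i(1-b_i^2)=\mathcal E.$$
Mirsky's inequality and the triangle inequality give $\sqrt\Phi\le2\sqrt{\mathcal E}$.

(b) Choose an orthonormal eigenbasis of the support of each $\sigma_m$. Let $V$ have all these vectors $v_j$ as columns, in $K$ groups according to their eigenvalues $\theta_1,\dots,\theta_K$. Enlarging the space does not change $\mathsf P_{\rm e}$, so we can write $V=WT$, where $W$ is an isometry and $T$ is square and block upper triangular, with positive semidefinite diagonal blocks. To obtain this, take a QR decomposition and absorb into $W$ the polar factors of the diagonal blocks.

Measure along the columns $w_j$ of $W$, and on outcome $j$ output the message to which $v_j$ belongs. Since $1-|\langle w_j|v_j\rangle|^2\le\|v_j-w_j\|^2$, it suffices to prove that the sum of $\|v_j-w_j\|^2$ over group $k$ is at most $4\Phi_k$, where $\Phi_k=\Phi(\{Q_{m,k}\}_m)$.

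Write the part of $T$ indexed by the first $k$ groups as
$$T'=\begin{pmatrix}T_{11}&T_{12}\\0&T_{22}\end{pmatrix},$$
with $T_{22}$ indexed by group $k$. The sum in question equals $\|T_{12}\|^2+\|T_{22}-\mathbb 1\|^2$.

Up to ordering, $T'^*T'$ is the Gram matrix of $\{Q_{m,k}\}_m$. The polar decomposition therefore gives a unitary $U$ with $\|T'-U\|^2=\Phi_k$. Unitarity implies $\|U_{12}\|=\|U_{21}\|$. Hence
$$\|T_{12}\|^2\le2\|T_{12}-U_{12}\|^2+2\|U_{21}\|^2\le2\Phi_k,\qquad\|(T_{11}\oplus T_{22})-U\|^2\le2\Phi_k.$$
As $T_{22}\ge0$, the second bound and Mirsky's inequality give $\|T_{22}-\mathbb 1\|^2\le2\Phi_k$. ∎

The quantity $\Phi$ is hard to follow when tensor factors are added, while $\|G-\mathbb 1\|^2$ gives too much weight to large eigenvalues. We interpolate between them with Huber's function [19]. For $\tau\ge1$, let $h_\tau(y)=y^2$ for $y\le\tau$ and $h_\tau(y)=2\tau y-\tau^2$ for $y\ge\tau$, and put
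$$H_\tau(\{P_m\})=\operatorname{Tr}h_\tau(G-\mathbb 1).$$
Then
$$\Phi\le H_\tau\le12\tau\,\Phi. \tag{7}$$
Indeed, for $g\ge0$ we have $h_\tau(g-1)\ge\min\{(g-1)^2,|g-1|\}\ge(\sqrt g-1)^2$. The ratio $h_\tau(g-1)/(\sqrt g-1)^2$ equals $(\sqrt g+1)^2\le6\tau$ for $g\le\tau+1$. For larger $g$ it is at most $2\tau(\sqrt g+1)/(\sqrt g-1)\le12\tau$.

We also need a variational description. If $X,Y,T$ are Hermitian, $A=X+Y$, $Y\ge0$ and $T\le\tau\mathbb 1$, then
$$\operatorname{Tr}(2AT-T^2)\le\operatorname{Tr}h_\tau(A)\le\|X\|^2+2\tau\operatorname{Tr}Y. \tag{8}$$
The left side never exceeds the right side, because $\operatorname{Tr}(2XT-T^2)\le\|X\|^2$ and $\operatorname{Tr}YT\le\tau\operatorname{Tr}Y$. Both equal the middle term when $T=X=\min(A,\tau)$, and this proves (8).

Keep the notation of Lemma 1, and set $\theta_{K+1}=0$ and $w_k=\theta_k-\theta_{k+1}$. Then $\sigma_m=\sum_kw_kQ_{m,k}$. Define
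$$\kappa(m,m')=\sum_kw_k\operatorname{Tr}Q_{m,k}Q_{m',k}.$$

**Lemma 2.** *Let $\phi_1,\dots,\phi_M$ be unit vectors and let $t>0$. Assume that*

*(i) $\kappa(m,m')\ge t\,|\langle\phi_m|\phi_{m'}\rangle|^2$ for all $m,m'$;*

*(ii) $\sum_{m,m'}\kappa(m,m')\Omega_{mm'}\ge t\sum_{m,m'}\Omega_{mm'}$ for every positive semidefinite matrix $\Omega$ with non-negative entries.*

*Then, for all projectors $P_1,\dots,P_M$,*
$$\sum_kw_k\,H_\tau(\{P_m\otimes Q_{m,k}\})\ge\Big(t-\frac1\tau\Big)H_\tau(\{P_m\otimes|\phi_m\rangle\langle\phi_m|\}).$$

*Proof.* We may assume $t>1/\tau$. Let $G$ be the Gram matrix of $\{P_m\}$, and let $W_{m,k}$ be an isometry with range projector $Q_{m,k}$. On matrices with the block structure of $G$, define
$$\mathcal B_k(X)_{mm'}=X_{mm'}\otimes W_{m,k}^*W_{m',k},\qquad\tilde{\mathcal B}(X)_{mm'}=\langle\phi_m|\phi_{m'}\rangle X_{mm'}.$$
Each map compresses $X\otimes\mathbb 1$ by a block diagonal isometry, so it is positive and unital. The Gram matrices in the statement are $\mathcal B_k(G)$ and $\tilde{\mathcal B}(G)$. Since $\operatorname{Tr}\sigma_m=1$, we have
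$$\sum_kw_k\operatorname{Tr}\mathcal B_k(X)=\operatorname{Tr}X,\qquad\sum_kw_k\|\mathcal B_k(X)\|^2=\sum_{m,m'}\kappa(m,m')\|X_{mm'}\|^2. \tag{9}$$

Now let $X=\min(G-\mathbb 1,\tau)$ and $Y=G-\mathbb 1-X\ge0$. The map $\tilde{\mathcal B}$ preserves the trace, so the right inequality in (8) gives
$$H_\tau(\{P_m\otimes|\phi_m\rangle\langle\phi_m|\})\le\|\tilde{\mathcal B}(X)\|^2+2\tau\operatorname{Tr}Y. \tag{10}$$
The left inequality, with $T=\mathcal B_k(X)\le\tau\mathbb 1$, gives
$$H_\tau(\{P_m\otimes Q_{m,k}\})\ge\|\mathcal B_k(X)\|^2+2\operatorname{Tr}\mathcal B_k(Y)\mathcal B_k(X). \tag{11}$$
By (9) and (i), the weighted sum of the first terms in (11) is at least $t\|\tilde{\mathcal B}(X)\|^2$.

For the second terms, write $Y=\int_\tau^\infty\Pi_r\,dr$, where $\Pi_r$ is the spectral projector of $G-\mathbb 1$ for $(r,\infty)$. Since $G\ge0$, we have $X\ge\tau\Pi_r-\mathbb 1$ for $r\ge\tau$. Therefore
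$$\operatorname{Tr}\mathcal B_k(\Pi_r)\mathcal B_k(X)\ge\tau\|\mathcal B_k(\Pi_r)\|^2-\operatorname{Tr}\mathcal B_k(\Pi_r).$$
Let $I_m$ project onto block $m$. The numbers $\|(\Pi_r)_{mm'}\|^2=\operatorname{Tr}(\Pi_rI_m\Pi_r)(\Pi_rI_{m'}\Pi_r)$ are non-negative and form a positive semidefinite matrix. By (9) and (ii), the weighted sum over $k$ of the last display is at least $(\tau t-1)\operatorname{Tr}\Pi_r$.

Integrating over $r$, we find that the weighted sum of (11) is at least
$$t\|\tilde{\mathcal B}(X)\|^2+2(\tau t-1)\operatorname{Tr}Y.$$
Comparison with (10) completes the proof. ∎

The same $\tau$ appears on both sides of Lemma 2. We can therefore apply it many times and pay the factor in (7) only once.

## IV. Straight Line Bound for Classical-Quantum Channels

Fix a channel and a representation. The states $S_{\mathbf x}$, $\mathbf x\in\mathcal X^j$, have altogether at most $K_j=(j+1)^{|\mathcal X|\dim\mathcal H}$ distinct eigenvalues. We first verify the hypotheses of Lemma 2 for these states.

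**Lemma 3.** *There are non-negative numbers $\gamma_\ell=o(\ell)$ with the following property. For $j\le\ell$ and any words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^j$, the states $\sigma_m=S_{\mathbf x_m}$ and the product vectors $\phi_m=\tilde\psi_{\mathbf x_m}$ satisfy (i) and (ii) with $t=e^{-j\Delta-\gamma_\ell}$.*

*Proof.* (i) Let $(\lambda_a,e_a)$ and $(\lambda'_b,e'_b)$ be the eigenpairs of $\sigma_m$ and $\sigma_{m'}$. Then
$$\kappa(m,m')=\sum_{a,b}\min(\lambda_a,\lambda'_b)\,|\langle e_a|e'_b\rangle|^2.$$
This is the overlap $\sum\min(q,q')$ of the Nussbaum–Szkoła distributions [20], $q=\lambda_a|\langle e_a|e'_b\rangle|^2$ and $q'=\lambda'_b|\langle e_a|e'_b\rangle|^2$. In product eigenbases these are product distributions. Their factors $q_0,q_1$ for a letter pair $(x,x')$ satisfy $\sum q_0^{1-s}q_1^s=\operatorname{Tr}S_x^{1-s}S_{x'}^s$ for $0<s<1$.

We may assume $\langle\phi_m|\phi_{m'}\rangle\ne0$. Then every letter pair that occurs has finite $d_{\rm C}$. The classical Chernoff theorem gives
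$$\sum\min(q_0^{\otimes k},q_1^{\otimes k})\ge e^{-k\,d_{\rm C}(x,x')-o(k)}.$$
Equal supports are not needed here. The method of types gives the exponent $\min_r\max\{D(r\|q_0),D(r\|q_1)\}$, with $r$ on the common support, and this equals $d_{\rm C}$ by the minimax theorem.

The overlap is supermultiplicative under products. Group the positions by their letter pair, which gives at most $|\mathcal X|^2$ groups. Using (6), we obtain, uniformly in the words,
$$\kappa(m,m')\ge e^{-\sum_id_{\rm C}(x_{m,i},x_{m',i})-o(\ell)}\ge e^{-j\Delta-o(\ell)}|\langle\phi_m|\phi_{m'}\rangle|^2.$$

(ii) By (3) with $\rho=1$, there is a state $F$ such that $f_m:=\operatorname{Tr}\sqrt{\sigma_m}\sqrt{F^{\otimes j}}\ge e^{-jR_1/2}$ for all $m$. We have $\sqrt{\sigma_m}=\sum_k(\sqrt{\theta_k}-\sqrt{\theta_{k+1}})Q_{m,k}$ and $(\sqrt{\theta_k}-\sqrt{\theta_{k+1}})^2\le w_k$. For real $c_m$, the Cauchy–Schwarz inequality gives
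$$\Big(\sum_mc_mf_m\Big)^2\le\Big\|\sum_mc_m\sqrt{\sigma_m}\Big\|^2\le K_\ell\sum_kw_k\Big\|\sum_mc_mQ_{m,k}\Big\|^2=K_\ell\sum_{m,m'}c_mc_{m'}\kappa(m,m').$$
Thus the matrix $K_\ell\kappa-ff^{\mathsf T}$ is positive semidefinite. Pairing it with $\Omega$ proves (ii) with constant $e^{-jR_1}/K_\ell$. This suffices because $R_1\le\Delta$. ∎

**Theorem 1.** *Consider any code of length $n=n_1+n_2$, of any size, with probability of error $\mathsf P_{\rm e}$. Let $\tilde{\mathsf P}_{\rm e}$ be its probability of error when the last $n_2$ letters are sent through the auxiliary channel instead. Then*
$$\mathsf P_{\rm e}\ge e^{-n_2\Delta-o(n)}\,\tilde{\mathsf P}_{\rm e},$$
*where the term $o(n)$ depends only on $n$, the channel and the representation.*

*Proof.* Let $\ell=\lceil\sqrt n\rceil$ and $\tau=2e^{\ell\Delta+\gamma_\ell}$. Split the last $n_2$ positions into $B\le\ell$ blocks of lengths $j_1,\dots,j_B\le\ell$. The state of codeword $m$ factors as $\sigma_m^0\otimes\sigma_m^1\otimes\cdots\otimes\sigma_m^B$, where $\sigma_m^0$ covers the first $n_1$ positions. Let $\Psi_m^i$ be the rank one projector given by the auxiliary channel on block $i$.

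We choose in turn numbers $y_i>0$ and projectors $Q_m^i$ with $\sigma_m^i\ge y_iQ_m^i$ for all $m$. We write
$$H^{(i)}=H_\tau\big(\{Q_m^0\otimes\cdots\otimes Q_m^i\otimes\Psi_m^{i+1}\otimes\cdots\otimes\Psi_m^B\}\big).$$

Apply Lemma 1(b) to the states $\sigma_m^0\otimes\Psi_m^1\otimes\cdots\otimes\Psi_m^B$, keep the largest term, and use (7). This gives $y_0$ and $Q_m^0$ such that
$$M\tilde{\mathsf P}_{\rm e}\le4K_n\,y_0H^{(0)}.$$

For $i\ge1$, apply Lemmas 2 and 3 to block $i$, with $P_m$ the product of all the other factors in $H^{(i-1)}$. The order of the factors does not affect $H_\tau$, and our choice of $\tau$ gives $t-1/\tau\ge t/2$. Keep the largest term $k$, and set $y_i=w_k$ and $Q_m^i=Q_{m,k}$. Then
$$y_iH^{(i)}\ge\frac{e^{-j_i\Delta-\gamma_\ell}}{2K_\ell}H^{(i-1)}.$$

Finally, Lemma 1(a) and (7) give $M\mathsf P_{\rm e}\ge y_0\cdots y_B\,H^{(B)}/(48\tau)$. Combining these inequalities,
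$$\mathsf P_{\rm e}\ge\frac{e^{-n_2\Delta}}{192\,\tau K_n\,(2K_\ell e^{\gamma_\ell})^{\ell}}\,\tilde{\mathsf P}_{\rm e}.$$
The denominator is $e^{o(n)}$. ∎

**Theorem 2 (Straight Line Bound).** *For every classical-quantum channel, every representation of it, all $R',R''\ge0$ and all $0<\lambda<1$,*
$$E(R)\le\lambda E_{\rm sp}(R')+(1-\lambda)\big(\tilde E_{\rm sp}(R'')+\Delta\big)\qquad\text{whenever }R>\lambda R'+(1-\lambda)R''.$$

*Proof.* The condition on $R$ is strict, so by continuity we may take $\lambda=a/(a+b)$ with positive integers $a,b$. Append fewer than $a+b$ fixed letters to all codewords, so that the length becomes $(a+b)n'$. This changes neither the probability of error nor the limiting rate.

Apply Theorem 1 with $n_2=bn'$. Then $\tilde{\mathsf P}_{\rm e}$ is the probability of error of a code of length $n'$ and limiting rate $(a+b)R$, for the product of $a$ copies of the channel and $b$ copies of the auxiliary one. Since $(a+b)R>aR'+bR''$, the sphere packing bound and the subadditivity of $E_0$ give
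$$\limsup-\tfrac1{n'}\log\tilde{\mathsf P}_{\rm e}\le\sup_{\rho\ge0}\big\{aE_0(\rho)+b\tilde E_0(\rho)-\rho(aR'+bR'')\big\}\le aE_{\rm sp}(R')+b\tilde E_{\rm sp}(R'').$$
Add $b\Delta$ and divide by $a+b$. ∎

The sphere packing bound is the limit $\lambda\to1$.

**Corollary 1.** *Let $\Delta$ be computed for a representation attaining $\vartheta$. Then, for $R'\ge0$ and $0<\lambda<1$,*
$$E(R)\le\lambda E_{\rm sp}(R')+(1-\lambda)(\vartheta+\Delta)\qquad\text{whenever }R>\lambda R'+(1-\lambda)\vartheta.$$

*Proof.* Every mixture of the auxiliary states has an eigenvalue at least $e^{-\vartheta}$. Hence $\tilde E_0(\rho)\le(1+\rho)\vartheta$ and $\tilde E_{\rm sp}(\vartheta)\le\vartheta$, as in [1, Th. 10]. Take $R''=\vartheta$ in Theorem 2. ∎

The infimum over $\lambda$ and $R'$ is a convex bound, finite for all $R>\vartheta$. Where it leaves the sphere packing curve, it follows a supporting line of that curve.

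**Corollary 2.** *If no two signal states are orthogonal, then (2) holds for all $R>0$. In particular, the tangent segment from $(0,D_2)$ to $E_{\rm sp}$ bounds $E$ at all rates strictly between its ends, and*
$$E(R)\le D_2\,(1-R/C),\qquad0<R<C. \tag{12}$$

*Proof.* Take all $\tilde\psi_x$ equal. Since $\operatorname{Tr}\sqrt{S_x}\sqrt{S_{x'}}\ge e^{-D_2}$, we have $R_1\le D_2$, and so $\Delta=D_2$. Apply Theorem 1 to a code of rate at least $\lambda R$, with $n_1=\lfloor\lambda n\rfloor$. Then $\tilde{\mathsf P}_{\rm e}$ is the probability of error of a code of length $n_1$ and rate at least $R$. This proves (2). The other claims follow from the sphere packing bound and $E_{\rm sp}(C)=0$. ∎

*Remark 1.* Corollary 2 strictly improves the sphere packing bound whenever $D_2<E_{\rm sp}(0^+)$. This covers every pure-state channel with $C>0$ and no orthogonal pair, since then $E_{\rm sp}(0^+)=\infty$. It also covers every channel with invertible states in which some pair attaining $D_2$ does not commute. Indeed, letting $\rho\to\infty$ gives
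$$E_{\rm sp}(0^+)\ge-\log\operatorname{Tr}\exp\big((1-s)\log S_x+s\log S_{x'}\big),$$
and the Golden–Thompson inequality is strict for non-commuting operators.

*Remark 2.* The bound can be better than any bound based on the closest pair of codewords. Take two pure states with scalar product $0.8$, and $R=0.1$. Here $E_{\rm sp}(R)=\infty$, $E(0^+)\approx0.223$ and $D_2\approx0.4463$. Since $E_{\rm sp}(R')\le R'$ at $R'=-\log0.9$, Corollary 2 gives $E(R)<0.123$. Gilbert–Varshamov codes of this rate have relative distance above $0.28$, so no minimum distance bound can give less than $0.28D_2>0.124$.

## V. Failure of the Classical Straight Line Bound

One would like to replace $D_2$ by $E(0^+)$ in Corollary 2. This is impossible even in the weak form (12), and no fixed fraction of the gap can be recovered.

**Theorem 3.** *For every $0\le\mu<1$ there are a pure-state channel with no two orthogonal states and a rate $0<R<C$ such that*
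$$E(R)>\max\big\{D_3,\ (1-\mu)E(0^+)+\mu D_2\big\}\,(1-R/C).$$
*In particular, (1) fails for classical-quantum channels.*

By the Motzkin–Straus theorem [21], two independent samples from any distribution on a triangle-free graph are adjacent with probability at most $1/2$. Pairs weighted by squared scalar products need not obey such inequalities (see [22]). The next lemma gives an extreme violation, by repeating the three-setting Bell experiment [23].

**Lemma 4.** *For every $c<1$ there are a finite triangle-free graph $(\mathcal V,\sim)$ and unit vectors $\varphi_v\in\mathbb C^\nu$, $v\in\mathcal V$, no two orthogonal, such that for independent uniform $v,v'$,*
$$\Lambda:=\mathbb E\big\{|\langle\varphi_v|\varphi_{v'}\rangle|^2e^{-[v\sim v']}\big\}<e^{-c}/\nu.$$

*Proof.* Take a register of $k$ qubits for each three-element subset of $\{1,\dots,q\}$, and let $\nu$ be the total dimension. For each $i\le q$ define a product basis as follows. On register $\{i_0<i_1<i_2\}$, basis $i_r$ uses on every qubit the standard basis rotated by the angle $r\pi/3$. All other bases use the standard basis there. The vertices are the pairs $(i,a)$, where the bit string $a$ labels a vector $\varphi_{(i,a)}$ of basis $i$.

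Join $(i,a)$ to $(j,b)$ if $i\ne j$ and, on every register containing both $i$ and $j$, the strings differ in more than $2k/3$ bits. Three strings of $k$ bits have pairwise distances summing to at most $2k$. Hence there are no triangles.

Choose $i,j$ independently and uniformly, and then $(a,b)$ with probability $|\langle\varphi_{(i,a)}|\varphi_{(j,b)}\rangle|^2/\nu$. If $p$ is the probability of an edge, then $\nu\Lambda=1-p+p/e$. For $i\ne j$, the bits of each register containing $i$ and $j$ differ independently with probability $3/4$. Hoeffding's inequality gives $p\ge(1-1/q)(1-qe^{-k/72})$. For large $q$, and then large $k$, we obtain $\nu\Lambda<e^{-c}$. A small perturbation of the vectors removes all orthogonalities and preserves this inequality. ∎

*Proof of Theorem 3.* Apply Lemma 4 with $c=\max\{2/3,(1+\mu)/2\}$.

*The channel.* For small $s>0$, put
$$J=\lceil s^{-2}\rceil,\quad b=1-\frac1{sJ},\quad\beta=-J\log b,\quad\omega=s^3,\quad N_0=|\mathcal V|^{J+1},\quad\zeta=(\omega/N_0)^2.$$
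Let $Z\equiv1\pmod4$ be a large prime, and let $\chi$ be the Legendre symbol modulo $Z$. The matrix $\chi(z-z')$ is symmetric, with zero diagonal and operator norm $\sqrt Z$.

The inputs are the triples $x=(z,v,u)\in\mathbb Z_Z\times\mathcal V\times\mathcal V^J$. Let $N(u,u')$ be the number of indices $j$ with $u_j\sim u'_j$. We define the states by their scalar products:
$$\langle\psi_x|\psi_{x'}\rangle=(1-\omega)[z=z']\langle\varphi_v|\varphi_{v'}\rangle+\omega[x=x']+\sqrt{\zeta/Z}\,\chi(z-z')\,b^{N(u,u')/2}.$$
The last term is a symmetric matrix of operator norm at most $\sqrt\zeta N_0=\omega$. The last two terms therefore sum to $\omega$ times the Gram matrix of some unit vectors $\xi_x\in\mathbb C^{ZN_0}$. So the states exist, and we may take
$$\psi_x=\sqrt{1-\omega}\,(e_z\otimes\varphi_v)\oplus\sqrt\omega\,\xi_x,$$
with $e_z$ orthonormal. They satisfy
$$|\langle\psi_x|\psi_{x'}\rangle|^2=\frac\zeta Z\,b^{N(u,u')}\ \text{ if }z\ne z',\qquad|\langle\psi_x|\psi_{x'}\rangle|^2\le|\langle\varphi_v|\varphi_{v'}\rangle|^2\ \text{ if }z=z'. \tag{13}$$

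*The two ends of the segment.* For $z=z'$, the scalar products are bounded away from zero independently of $Z$. Hence, for large $Z$, all pairs satisfy
$$d_{\rm C}(x,x')\le\log(Z/\zeta)+\beta N(u,u')/J.$$
We bound the exponents by averaging this inequality.

- Clearly $D_2\le\log(Z/\zeta)+\beta$.
- By (4) and the Motzkin–Straus theorem, $E(0^+)\le\log(Z/\zeta)+\beta/2$.
- Three vertices span at most two edges, and the probability of error between two pure states is at least a quarter of their squared overlap. So $D_3\le\log(Z/\zeta)+2\beta/3$.

The maximum in the theorem is thus at most
$$D:=\log(Z/\zeta)+c\beta.$$

The capacity is the largest entropy of a mixture of the states. Pinching onto the two direct summands cannot decrease the entropy. With $h_2$ the binary entropy, this gives
$$C\le\bar C:=\log(Z\nu)+\eta,\qquad\eta=h_2(\omega)+\omega\log N_0.$$
Also $C\ge\log(Z/2)$, because the $Z$ states with fixed $(v,u)$ have a Gram matrix of operator norm at most $2$. We take $R=(1-s)\log Z-\log4$, so that $0<R<C$ for large $Z$.

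*The code.* Let $M=\lceil e^{nR}\rceil$. Draw $2M$ independent uniform words $(\mathbf z,\mathbf v)\in\mathbb Z_Z^n\times\mathcal V^n$. Independently, draw uniform indices $\pi(i,j)\in\{1,\dots,n\}$ for $i\le n$ and $j\le J$, common to all codewords. Complete each word by setting
$$u_i=(v_{\pi(i,1)},\dots,v_{\pi(i,J)}). \tag{14}$$
Copying symbols in this way is the device used for distance amplification in [24].

For two codewords, let $I=\{i:z_i\ne z'_i\}$, and call the pair *bad* if $|I|<sn$. A pair is bad with probability at most $2^nZ^{-(1-s)n}$. The expected number of bad pairs is therefore $o(M)$.

Fix a set $I$ of size $k\ge sn$. It occurs with probability at most $Z^{-(n-k)}$. Fix also $\mathbf v$ and $\mathbf v'$, and let $\hat p$ be the fraction of positions with $v_i\sim v'_i$. Averaging over $\pi$ gives
$$\mathbb E_\pi\prod_{i\in I}b^{N(u_i,u'_i)}=\Big(1-\frac{\hat p}{sJ}\Big)^{Jk}\le e^{-\hat pn}\le\prod_{i\notin I}e^{-[v_i\sim v'_i]}.$$
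Now use (13) and average over $\mathbf v$, $\mathbf v'$ and $I$. The expected squared overlap of a pair, counted only when the pair is not bad, is at most
$$Z^{-n}\sum_{k\ge sn}\binom nk\zeta^k\Lambda^{n-k}\le\Big(\frac\Lambda Z\Big)^n\Big(\frac{e\zeta}{s\Lambda}\Big)^{sn}. \tag{15}$$
Here we used $\sum_{k\ge sn}\binom nky^k\le(y/s)^{sn}(1+s)^n$, valid for $y\le s$. It applies to $y=\zeta/\Lambda$ when $s$ is small.

By Markov's inequality, for large $n$ some realization has at most $M$ bad pairs, while its other ordered pairs have total squared overlap at most $8M^2$ times (15). Delete one word from each bad pair and keep $M$ words. Then (5) gives
$$E(R)\ge\log Z-R+(1-s)\log\frac1\Lambda+s\log\frac1\zeta-s\log\frac es. \tag{16}$$

*Comparison.* We have
$$D(1-R/C)\le D(1-R/\bar C)=\bar C-R+(D-\bar C)(1-R/\bar C).$$
As $Z\to\infty$, the difference $D-\bar C$ is constant and $1-R/\bar C\to s$. Subtracting from (16), we obtain
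$$\liminf_{Z\to\infty}\big\{E(R)-D(1-R/C)\big\}\ge(1-s)\Big(\log\frac1{\nu\Lambda}-\eta\Big)-cs\beta-s\log\frac es.$$
As $s\to0$, we have $\eta\to0$ and $s\beta\to1$. The right side thus tends to $\log(1/(\nu\Lambda))-c$, which is positive by Lemma 4. Choosing $s$ small and then $Z$ large proves the theorem. ∎

## VI. A Classical Channel with Non-Convex Reliability

Both (2) and the bound of [2] would be immediate if $E$ were convex. Theorem 3 shows that convexity fails for pure states. With the same codes (14), we now show that it also fails for classical channels, where $E$ can be arbitrarily close to a step function.

**Theorem 4.** *For every $0<\varepsilon<1/2$ there are a classical discrete memoryless channel with no zero-error capacity and numbers $R_*,L>0$ such that*
$$|E(R)-L|\le\varepsilon L\ \text{ for }\varepsilon R_*\le R\le(1-\varepsilon)R_*,\qquad E(R)\le\varepsilon L\ \text{ for }R\ge(1+\varepsilon)R_*.$$
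*In particular, the reliability function of a classical channel need not be convex.*

*Proof.* Let $C(\Gamma)$ be the logarithmic Shannon capacity of a graph $\Gamma=(\mathcal V,\sim)$. Among more than $e^{nC(\Gamma)}$ words of length $n$, two are equal or adjacent in every position. Alon [25] constructed arbitrarily large graphs for which both $C(\Gamma)$ and the capacity $C(\bar\Gamma)$ of the complement are $o(\log|\mathcal V|)$.

Let $s=\varepsilon/3$ and $J=\lceil3/s^2\rceil$. Take one of Alon's graphs, and put $Z=\lfloor|\mathcal V|^s\rfloor$ and $R_*=\log Z$. For a large enough graph,
$$sR_*>\max\{C(\Gamma),\ J\,C(\bar\Gamma),\ \log4\}.$$
On the inputs $x=(z,v,u)\in\mathbb Z_Z\times\mathcal V\times\mathcal V^J$, with $N(u,u')$ as before, define
$$d(x,x')=\begin{cases}0&\text{if }z=z'\text{ and }v,v'\text{ are equal or adjacent},\\1&\text{otherwise, if }N(u,u')=0,\\2/s&\text{otherwise, if }N(u,u')>0.\end{cases}$$
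Extend $d$ additively to words. Let $\delta(R)$ be the limit superior of the best minimum distance at rate $R$, divided by $n$. We claim that
$$\delta(sR_*)\le1,\qquad\delta((1+s)R_*)=0,\qquad\delta((1-2s)R_*)\ge1-2s. \tag{17}$$

At rate $sR_*>JC(\bar\Gamma)$, two codewords have $u$-components that are non-adjacent in $\Gamma$ in all $Jn$ places. Their distance is at most $n$, which proves the first claim.

At rate $(1+s)R_*$, more than $e^{nC(\Gamma)}$ codewords share the same $\mathbf z$. Two of them are at distance zero, which proves the second claim.

For the third claim, choose $\pi$ with the following property: for every set $A$ of at least $sn$ positions, fewer than $sn/2$ positions $i$ have all $\pi(i,j)$ outside $A$. A random $\pi$ fails with probability at most $4^n(1-s)^{Jsn/2}\le4^ne^{-3n/2}<1$, so such a choice exists.

Two random words $(\mathbf z,\mathbf v)$ differ in fewer than $sn$ of the $z_i$, or agree in more than $sn$ of the $v_i$, with probability at most
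$$2^nZ^{-(1-s)n}+2^n|\mathcal V|^{-sn}=o\big(Z^{-(1-2s)n}\big).$$
Expurgation gives a code of rate $(1-2s)R_*$ with no such pairs. Complete its words by (14), and consider two of them.

- If $v_i\sim v'_i$ in fewer than $sn$ positions, then $v_i$ and $v'_i$ are distinct and non-adjacent in at least $(1-2s)n$ positions. Each contributes at least $1$.
- Otherwise, at least $sn/2$ positions have both $z_i\ne z'_i$ and $N(u_i,u'_i)>0$. Each contributes $2/s$.

This proves (17).

We now define the channel. Its outputs are the subsets of $\mathcal X$ with one or two elements. On input $x$, it outputs $\{x,x'\}$ with probability $e^{-Ld(x,x')}/|\mathcal X|$ for each $x'\ne x$, and $\{x\}$ with the remaining probability. Two distinct inputs share exactly one output and give it the same positive probability. So there is no zero-error capacity, and a code with minimum distance $d_{\min}$ satisfies
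$$M^{-1}|\mathcal X|^{-n}e^{-Ld_{\min}}\le\mathsf P_{\rm e}\le Me^{-Ld_{\min}}.$$
The left inequality comes from the closest pair and the right one from (5). Hence $|E(R)-L\delta(R)|\le R+\log|\mathcal X|$. The alphabet does not depend on $L$. For large $L$, the theorem follows from (17) and the monotonicity of $E$. ∎

## VII. Conclusions and Future Work

The sphere packing bound for classical-quantum channels admits a straight line improvement, but the classical form of that improvement is false. Among the intercepts $D_2\ge D_3\ge\dots\ge E(0^+)$, which are all valid for classical channels, only the first is valid in general.

We have not determined $E(R)$ below the critical rate, and for commuting states the line of [2] remains at least as strong as the tangent in Corollary 2. Two questions remain open.

The first is the least universal $\alpha$ for which the line may start from $\alpha E(0^+)$. Theorem 3 gives $\alpha>1$, although $D_2/E(0^+)$ is close to one in its examples. Corollary 2 gives $\alpha\le4$, and $\alpha\le2$ for pure states, by (4) and the inequality $d_{\rm C}(x,x')\le-2\log\operatorname{Tr}\sqrt{S_x}\sqrt{S_{x'}}$.

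The second is whether the classical line, or convexity, holds for binary inputs. Both of our counterexamples use large alphabets.

## References

[1] M. Dalai, "Lower bounds on the probability of error for classical and classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1201.5411.

[2] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels, I and II," *Inf. Control*, vol. 10, 1967.

[3] G. L. Katsman, M. A. Tsfasman and S. G. Vlăduţ, "Spectra of linear codes and error probability of decoding," in *Coding Theory and Algebraic Geometry*, Springer, 1992.

[4] M. Dalai and Y. Polyanskiy, "Bounds on the reliability function of typewriter channels," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[5] M. V. Burnashev and A. S. Holevo, "On reliability function of quantum communication channel," arXiv:quant-ph/9703013.

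[6] A. S. Holevo, "Reliability function of general classical-quantum channel," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[7] M. Dalai and A. Winter, "Constant compositions in the sphere packing bound for classical-quantum channels," arXiv:1509.00715.

[8] H.-C. Cheng, M.-H. Hsieh and M. Tomamichel, "Quantum sphere-packing bounds with polynomial prefactors," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[9] J. M. Renes, "Tight lower bound on the error exponent of classical-quantum channels," arXiv:2407.11118.

[10] K. Li and D. Yang, "Reliability function of classical-quantum channels," *Phys. Rev. Lett.*, vol. 134, 2025.

[11] H.-C. Cheng and P.-C. Liu, "Error exponents for quantum packing problems via an operator layer cake theorem," arXiv:2507.06232.

[12] O. Alrabiah and V. Guruswami, "Binary code rate bounds via classical–quantum channels," arXiv:2608.09347.

[13] M. Dalai, F. Girardi and L. Lami, "Zero-error list decoding for classical-quantum channels," arXiv:2601.09786.

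[14] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[15] M. Nussbaum and A. Szkoła, "An asymptotic error bound for testing multiple quantum hypotheses," *Ann. Statist.*, vol. 39, 2011.

[16] K. Li, "Discriminating quantum states: the multiple Chernoff distance," *Ann. Statist.*, vol. 44, 2016.

[17] H.-C. Cheng and P.-C. Liu, "Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics," arXiv:2606.06246.

[18] L. Mirsky, "Symmetric gauge functions and unitarily invariant norms," *Quart. J. Math.*, vol. 11, 1960.

[19] P. J. Huber, "Robust estimation of a location parameter," *Ann. Math. Statist.*, vol. 35, 1964.

[20] M. Nussbaum and A. Szkoła, "The Chernoff lower bound for symmetric quantum hypothesis testing," *Ann. Statist.*, vol. 37, 2009.

[21] T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, vol. 17, 1965.

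[22] P. E. Frenkel and M. Weiner, "On vector configurations that can be realized in the cone of positive matrices," *Linear Algebra Appl.*, vol. 459, 2014.

[23] N. D. Mermin, "Bringing home the atomic world: quantum mysteries for anybody," *Amer. J. Phys.*, vol. 49, 1981.

[24] N. Alon, J. Bruck, J. Naor, M. Naor and R. M. Roth, "Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[25] N. Alon, "The Shannon capacity of a union," *Combinatorica*, vol. 18, 1998.
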